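\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\hT}{\widehat{\mathbb{T}}}
\newcommand{\DT}{\mathcal{DT}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Gr}{Gr}
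\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Ad}{\mathrm{Ad}}

\title{Donaldson--Thomas invariants and mutations\\ without Hall algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nagao's formula for the change of non-commutative
Donaldson--Thomas invariants along a sequence of mutations, both with and without
Behrend weights. The motivic Hall algebra is replaced by a binomial identity for
Grassmannians and a $\C^*$-action on a Quot scheme.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
Non-commutative Donaldson--Thomas (ncDT) invariants \cite{Sz} count the finite
dimensional quotients of the projective modules over a Jacobi algebra. The count is
an Euler characteristic, either plain or weighted by the Behrend function \cite{Be}.
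Kontsevich and Soibelman \cite{KS} related their behaviour under one mutation to the
cluster transformation, and Nagao \cite{Na} proved a formula for any sequence of
mutations.

Nagao's proof takes place in the motivic Hall algebra. It rests on Joyce's theorem on
the absence of poles \cite{Jo} and on the Poisson property of the integration map
\cite{JS,Br}, and it uses stability conditions to obtain the moduli stacks. We prove
the same formula without any of these, by the following method:
\begin{quote}
To two nearby hearts attach a torus automorphism, by counting quotients, in the second
heart, of the projectives of the first. Then move the two hearts separately, one
mutation at a time.
\end{quote}

\subsection*{Transformation formula of ncDT invariants}
Let $(Q,W)$ be a quiver with a finite potential and $\kk=(k_1,\dots,k_l)$ a sequence of
vertices. Let $J$ and $J_\kk$ be the non-complete Jacobi algebras of $(Q,W)$ and
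$\mu_\kk(Q,W)$. Fix a sign $\sigma$, where $+$ stands for plain and $-$ for weighted
Euler characteristics. The ncDT invariants define automorphisms $\DT_J$ and
$\DT_{J_\kk}$ of two completions of one torus. The quiver Grassmannians of certain
$J$-modules $R_{\kk,i}$ define an automorphism $\Ad_{\cT_\kk[-1]}$, and
$\Ad_{\cT_\kk}$ is its conjugate by the inversion of all variables.

\begin{thm}[{\cite[Theorem 0.1]{Na}}; see Theorem \ref{thm_main} for the completions]
If $(Q,W)$ is successively f-mutatable along $\kk$, then for both signs
\[
\DT_{J_\kk}=\Ad_{\cT_\kk}^{-1}\circ\DT_J\circ\Ad_{\cT_\kk[-1]}.
\]
\end{thm}

The maps $\DT_J$, $\DT_{J_\kk}$ and $\Ad_{\cT_\kk[-1]}$ are all instances of the
automorphism $\Ad_{\B,\cC}$ attached to a pair of hearts. We prove three facts about it.
\begin{itemize}
\item[(1)] Mutating $\cC$ composes $\Ad_{\B,\cC}$ with a cluster transformation on the
left. The two Quot schemes concerned are fibred in Grassmannians over the same base.
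\item[(2)] $\Ad_{\B,\cC}$ is a Poisson map. This comes from counting the
$\C^*$-orbits in $\Quot(R\oplus R')$ in two ways.
\item[(3)] Mutating $\B$ composes $\Ad_{\B,\cC}$ with a cluster transformation on the
right. By (2) it is enough to compare the leading terms.
\end{itemize}
The theorem follows formally from (1) and (3), and (3) also gives the
Caldero--Chapoton formula. The Behrend weights in (1) and (2) are handled by a single
lemma (Lemma \ref{lem_flip}).

Besides basic facts on t-structures, quiver moduli and Euler characteristics, we quote
three things: the derived equivalence of Keller and Yang, which is needed to state the
theorem; Behrend's description of his function; and proper base change for vanishing
cycles. No result proved in \cite{Na} is used.

\subsection*{Earlier work}
The proofs of the full statement that we know go through the integration map. This
includes the extension to analytic potentials by Hua and Keller \cite{HK}. For
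$\sigma=+$ there are other routes to parts of it. The Caldero--Chapoton formula is
proved in \cite{DWZ2,Pl}. For finite dimensional Jacobi algebras, Fei \cite{Fe} shows
by Palu's multiplication formula that the substitution given by the $F$-polynomials of
the injectives acts on cluster characters as the shift.

Several of our ingredients have precedents. The fibration in (1) is modelled on
\cite[Lemma 5.2]{DWZ2} and on the wall-crossing argument of Nagao and Nakajima
\cite{NN}; see \cite{To} for Grassmannian flips as local models of such wall-crossing.
The decomposition of $\Quot(R\oplus R')$ is that of \cite{CC} and
\cite[Proposition 3.2]{DWZ2}. For acyclic quivers it is used in \cite[\S5.2]{Ru} to
study the commutation of quantum cluster characters. Parts (b) and (c) of Proposition
\ref{prop_ext} amount to the Behrend function identities of Joyce and Song \cite{JS}.
We reprove them, and the circle action used for (b) is theirs. Proving an identity
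without potential and then applying vanishing cycles is a method of Davison and
Meinhardt \cite{DM}. The choice of signs in \S\ref{ss_signs} follows Bridgeland's
argument in \cite[Theorem 3.4]{Na}. What we have not seen elsewhere is the direct proof
of (2) for Jacobi algebras, and its use in (3) in place of the absence of poles.

\subsection*{Contents}
Sections \ref{s_pre}--\ref{s_tilt} fix notation and collect what we need about hearts.
The theorem is stated precisely in \S\ref{s_state}. The identities for the weights are
proved in \S\ref{s_ext} and the theorem in \S\ref{s_proof}. The Caldero--Chapoton
formula is deduced in \S\ref{s_cc}.

\subsection*{Comments}
(1) References to \cite{Na} are to the arXiv version. As there, potentials are finite,
Jacobi algebras may be infinite dimensional, and modules need not be nilpotent.

\smallskip\noindent
(2) A reader who wants only $\sigma=+$ can skip \S\ref{ss_review} and \S\ref{ss_flip}.

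\section{Preliminary}\label{s_pre}
\subsection{QP, dga and Jacobi algebra}
Our quivers have vertex set $I=\{1,\dots,n\}$ and contain neither loops nor $2$-cycles.
The number of arrows $i\to j$ is $Q(i,j)$. A QP $(Q,W)$ consists of such a quiver and a
finite linear combination $W$ of cycles. We write $\Gamma$ for its non-complete Ginzburg
dg algebra. It lives in degrees $\le0$, and $H^0\Gamma=J=\C Q/(\partial_aW)$. A
$J$-module $V$ is a representation of $Q$, an arrow $i\to j$ acting as $V_i\to V_j$.
The finite dimensional modules form the category $\mathrm{mod}\,J$. As there are no
loops, a module supported at one vertex $k$ is a sum of copies of the simple module $s_k$.

A QP is \emph{f-mutatable} at $k$ if an isomorphism of non-complete path algebras splits
its premutation \cite{DWZ1} into a finite trivial QP and a finite QP $\mu_k(Q,W)$ on the
mutated quiver $\mu_kQ$. We fix $(Q,W)$ and $\kk$ such that this holds at each stage of
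the sequence.

\subsection{Euler integrals}
For a constructible function $h$ on a complex variety $X$ put
$\int_Xh=\sum_c e(h^{-1}(c))\,c$, where $e$ is the Euler characteristic. Such an integral
can be computed fibre by fibre along any constructible map. If $h$ is invariant under a
$\C^*$-action, only the fixed points contribute.

For a finitely generated module $R$, let $\Quot(R)$ be the scheme of its finite
dimensional quotients. It is of finite type in each dimension vector, and we integrate
over it one dimension vector at a time. For $V\in\Quot(R)$ we write $R_V=\ker(R\to V)$.

\section{Derived categories}\label{s_der}
\subsection{Mutation and derived equivalence}
Let $\D$ be the derived category of dg $\Gamma$-modules. A \emph{chart} $\B$ is a QP
$(Q_\B,W_\B)$ with an equivalence $\D\simeq\D(\Gamma_\B)$ induced by a dg bimodule. It
provides:
\begin{itemize}
\item perfect objects $\Gamma^\B_i\in\D$, the summands of $\Gamma_\B$, and simple
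objects $s^\B_i$;
\item a t-structure $(\D_\B^{\le0},\D_\B^{\ge0})$ whose heart consists of all
$J_\B$-modules, with $H^m_\B(E)_i=\Hom(\Gamma^\B_i,E[m])$.
\end{itemize}
The subcategory $\mathrm{mod}\,J_\B\subset\D$ is also denoted by $\B$. The initial chart
is $\A=\mathrm{mod}\,J$. The shifted chart $\B[-1]$ has the same QP as $\B$ and the
objects $\Gamma_i^\B[-1]$.

\begin{defn}
A pair of charts $(\B,\B')$ with $Q_{\B'}=\mu_kQ_\B$ is a \emph{step at $k$} if
$\Gamma_j^{\B'}\simeq\Gamma_j^\B$ for $j\ne k$ and there is a triangle
\begin{equation}\label{eq_tri}
\Gamma_k^{\B'}\to\bigoplus_j(\Gamma_j^\B)^{\oplus Q_\B(k,j)}\to\Gamma_k^\B
\to\Gamma_k^{\B'}[1].
\end{equation}
We call $S=s_k^\B$ the \emph{simple of the step}.
\end{defn}

\begin{thm}[{\cite[Theorem 3.2]{KY}, \cite[\S7.6]{Ke}}]
If the QP of a chart $\B$ is f-mutatable at $k$, there are two charts $\mu_k^+\B$ and
$\mu_k^-\B$, both with the mutated QP, such that $(\B,\mu_k^+\B)$ and $(\mu_k^-\B,\B)$
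are steps at $k$.
\end{thm}

These are the equivalences $\Phi_{k,\pm}$ of \cite{Na}. From now on all charts are
obtained from $\A$ by the operations $\mu_k^\pm$ and shifts. By \eqref{eq_tri}, having
finite dimensional total cohomology does not depend on the chart.

\subsection{Grothendieck groups}
Let $M\subset K_0(\mathrm{per}\,\Gamma)$ be the lattice with basis $[\Gamma^\A_i]$, and
let $L=\Hom(M,\Z)$. An object $E$ with finite dimensional total cohomology has a class
$[E]\in L$, given by $\langle[X],[E]\rangle=\sum_m(-1)^m\dim\Hom(X,E[m])$. In every chart,
$w_i^\B:=[\Gamma_i^\B]$ and $[s_i^\B]$ are dual bases of $M$ and $L$. In these
coordinates put
\[
\omega(v,v')=\sum_{i,j}Q_\B(i,j)\,(v_iv'_j-v'_iv_j).
\]
This form is independent of the chart. Indeed, a step replaces $[s_k]$ by $-[s_k]$ and
$[s_j]$ by $[s_j]+Q_\B(k,j)[s_k]$ for $j\neq k$, and this base change is the rule of
quiver mutation. (The Euler form $\chi$ of \cite{Na} is $-\omega$.) Define
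$p\colon L\to M$ by $\langle p(v),v'\rangle=\omega(v,v')$.

\subsection{Tori}\label{ss_tori}
Regard $\sigma$ as $\pm1$. The torus $\mathbb T$ is the commutative Poisson algebra with
basis $x^wy^v$ ($w\in M$, $v\in L$) and
\begin{align*}
x^wy^v\cdot x^{w'}y^{v'}&=\sigma^{\omega(v,v')}x^{w+w'}y^{v+v'},\\
\{x^wy^v,x^{w'}y^{v'}\}&=\bigl(\langle w,v'\rangle-\langle w',v\rangle+\omega(v,v')\bigr)\,
x^wy^v\cdot x^{w'}y^{v'}.
\end{align*}
Let $\Sigma$ be the algebra involution $x^wy^v\mapsto x^{-w}y^{-v}$.

Let $\cX$ be a subcategory of a chart. Let $O_\cX$ be the ring of formal series
$\sum a_vy^v$ supported in the convex cone spanned by the classes of objects of $\cX$.
The completion $\hT_\cX$ consists of the finite sums of elements $x^wy^vh$ with
$h\in O_\cX$.

Let $w\mapsto F_w$ be a homomorphism from $M$ to the multiplicative group of series in
$O_\cX$ with constant term $1$. The substitution
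\begin{equation}\label{eq_sub}
x^wy^v\longmapsto x^wy^v\,F_{w+p(v)}
\end{equation}
is the identity up to terms of higher order, so it is an automorphism of $\hT_\cX$. These
automorphisms form a group $G_\cX$. An element of $G_\cX$ is specified by its values on
$x^w$ for $w$ in a basis of $M$. If $\cX\subset\cX'$ then $G_\cX$ is a subgroup of
$G_{\cX'}$.

The basic example is the cluster transformation attached to a nonzero class $s$ in the cone:
\[
\EE_s(x^wy^v)=x^wy^v\,(1+\sigma y^s)^{\langle w,s\rangle+\omega(v,s)}.
\]
It satisfies $\Sigma\circ\EE_{-s}\circ\Sigma=\EE_s$.

\section{Tilting of t-structures}\label{s_tilt}
Write $\B\succeq\cC$ if $\D_\B^{\le0}\subset\D_\cC^{\le0}$, or equivalently
$\D_\cC^{\ge0}\subset\D_\B^{\ge0}$. Call $(\B,\cC)$ \emph{admissible} if
$\B\succeq\cC\succeq\B[-1]$. In that case $\cC\subset\D_\B^{[0,1]}$ and
$\B\subset\D_\cC^{[-1,0]}$, and $(\cC,\B[-1])$ is admissible too.

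\subsection{Mutation and tilting}
\begin{lem}\label{lem_step}
A step $(\B,\B')$ at $k$ with simple $S$ is admissible, and $s_k^{\B'}=S[-1]$. Moreover:
\begin{itemize}
\item[\textup{(a)}] $E\in\D_\B^{\ge0}$ lies in $\D_{\B'}^{\ge0}$ if and only if $\Hom(S,E)=0$;
\item[\textup{(b)}] $E\in\D_{\B'}^{\le0}$ lies in $\D_\B^{\le0}$ if and only if $\Hom(E,S[-1])=0$.
\end{itemize}
\end{lem}
\begin{proof}
For $j\ne k$ we have $H^m_{\B'}(E)_j=H^m_\B(E)_j$, and \eqref{eq_tri} gives a long exact
sequence
\[
\cdots\to H^m_\B(E)_k\to\bigoplus_jH^m_\B(E)_j^{\oplus Q_\B(k,j)}\to H^m_{\B'}(E)_k
\to H^{m+1}_\B(E)_k\to\cdots.
\]
The first sentence follows. In (a), the only possible negative $\B'$-cohomology is
$H^{-1}_{\B'}(E)$. It is supported at $k$, so it vanishes exactly when
$\Hom(S[-1],H^{-1}_{\B'}(E))=\Hom(S,E)$ does. For (b), argue likewise with $H^1_\B(E)$ and
$\Hom(H^1_\B(E),S)=\Hom(E,S[-1])$.
\end{proof}

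\begin{lem}\label{lem_fam}
For a step $(\B,\B')$, families of objects of $\B\cap\B'$, and maps into them from a fixed
object of $\D$, are the same in both charts. In particular $\B\cap\B'$ is a common open
substack of the moduli stacks of $\B$ and $\B'$.
\end{lem}
\begin{proof}
Let $\Lambda$ be a finitely generated commutative $\C$-algebra. A family in $\B$ over
$\Lambda$ is an object of $\D(\Gamma_\B\otimes\Lambda)$ that is perfect over $\Lambda$ and
whose derived fibres at closed points lie in $\B$. The bimodule relating the charts gives
an equivalence $\D(\Gamma_\B\otimes\Lambda)\simeq\D(\Gamma_{\B'}\otimes\Lambda)$ that
commutes with base change. It preserves perfectness over $\Lambda$, because by
\eqref{eq_tri} the components of the two underlying complexes are related by a triangle.
By Lemma \ref{lem_step}, $\B\cap\B'$ is cut out in each chart by the vanishing of a Hom
space, which is an open condition.
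\end{proof}

\subsection{Composition of mutations and tilting}\label{ss_signs}
\begin{lem}\label{lem_sign}
\textup{(a)} If $(\A,\cC)$ is admissible, each $s_k^\cC$ lies in $\A$ or in $\A[-1]$.

\textup{(b)} Let $(\cC,\cC')$ be a step whose simple $S$ lies in $\A$. Then $(\A,\cC)$ is
admissible if and only if $(\A,\cC')$ is.
\end{lem}
\begin{proof}
(a) Consider the truncation triangle $F\to s_k^\cC\to T$ with
$F\in\D_\A^{\le0}\subset\D_\cC^{\le0}$ and $T\in\D_\A^{\ge1}\subset\D_\cC^{\ge0}$. Its long
exact $H_\cC$-sequence shows that it is a short exact sequence of $J_\cC$-modules. So
$F=0$ or $T=0$.

(b) Suppose $(\A,\cC)$ is admissible. Then $\A\succeq\cC\succeq\cC'$. Since
$\Hom(S,\D_\A^{\ge1})=0$, Lemma \ref{lem_step}(a) gives $\cC'\succeq\A[-1]$. Suppose
$(\A,\cC')$ is admissible. Then $\cC\succeq\cC'\succeq\A[-1]$. Since
$\Hom(\D_\A^{\le0},S[-1])=0$, Lemma \ref{lem_step}(b) gives $\A\succeq\cC$.
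\end{proof}

Put $\A_0=\A$ and $\A_r=\mu_{k_r}^{\ep(r)}\A_{r-1}$, where $\ep(r)=+$ if
$s_{k_r}^{\A_{r-1}}\in\A$ and $\ep(r)=-$ if $s_{k_r}^{\A_{r-1}}\in\A[-1]$. The \emph{$r$-th
step} is $(\A_{r-1},\A_r)$ in the first case and $(\A_r,\A_{r-1})$ in the second. In both
cases its simple $S_r$ lies in $\A$. By Lemma \ref{lem_sign} and induction, the signs are
well defined and every $(\A,\A_r)$ is admissible. Put
\[
\A_\kk=\A_l,\qquad \cT_\kk=\A\cap\A_\kk[1],\qquad\cF_\kk=\A\cap\A_\kk .
\]
These are the signs, the heart and the torsion pair of \cite[\S3.4]{Na}.

\subsection{Projectives seen from a nearby heart}
\begin{lem}\label{lem_R}
Let $(\B,\cC)$ be admissible and $R=H^0_\cC(\Gamma_i^\B)$. Then $R$ is a finitely generated
$J_\cC$-module, and the following hold.
\begin{itemize}
\item[\textup{(a)}] Every finite dimensional quotient $J_\cC$-module of $R$, or of an object
of $\B\cap\cC$, lies in $\B\cap\cC$.
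\item[\textup{(b)}] For $V\in\Quot(R)$ and $V'\in\B\cap\cC$ we have
$\dim\Hom(R,V')=\langle w_i^\B,[V']\rangle$ and an exact sequence
\[
0\to\Hom(V,V')\to\Hom(R,V')\to\Hom(R_V,V')\to\Ext^1(V,V')\to0 .
\]
\end{itemize}
\end{lem}
\begin{proof}
The object $X=\Gamma_i^\B$ is perfect and lies in $\D_\cC^{\le0}$. Hence its top cohomology
$R$ is finitely generated, and $\Hom(X,-)=\Hom(R,-)$ on $\cC$.

(a) Let $Y\in\D_\B^{\le0}$ and $V\in\cC$, and let $Y\to V$ be surjective on $H^0_\cC$. Its
cone lies in $\D_\cC^{\le-1}\subset\D_\B^{\le0}$. So $V\in\D_\B^{\le0}$, and thus $V\in\B$.
Apply this to $Y=X$ and to $Y\in\B\cap\cC$.

(b) The space $\Hom(X,V')$ is the $i$-th component of $V'$ as a $J_\B$-module. By the
truncation triangle of $X$, the group $\Ext^1(R,V')$ embeds in $\Hom(X,V'[1])=0$.
\end{proof}

\section{Statements}\label{s_state}
For an object $V$ of a chart $\cC$, let $\nu(V)$ be the value at $V$ of the Behrend function
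of the moduli stack of $\cC$. The \emph{weight} of $V$ is
\[
\wt(V)=y^{[V]}\quad(\sigma=+),\qquad\qquad\wt(V)=\nu(V)\,y^{[V]}\quad(\sigma=-).
\]
If $\mathrm{End}(V)=\C$ and $\Ext^1(V,V)=0$, the stack is $B\C^*$ near $V$, and so
$\wt(V)=\sigma y^{[V]}$.

\begin{defn}
For an admissible pair $(\B,\cC)$, define $\Ad_{\B,\cC}\in G_{\B\cap\cC}$ by
\[
\Ad_{\B,\cC}\bigl(x^{w_i^\B}\bigr)=x^{w_i^\B}\int_{V\in\Quot(H^0_\cC(\Gamma_i^\B))}\wt(V),
\]
where quotients and weights are taken in $\cC$.
\end{defn}

This makes sense by Lemma \ref{lem_R}(a). Nagao's automorphisms are the following special
cases. First, $H^0_\A(\Gamma_i^\A)$ is the projective module $P_i$, and $\Quot(P_i)$ is the
union of the Hilbert schemes $\mathrm{Hilb}_J(i;v)$. The integral is then the generating
function $\mathcal Z_J^i$ of the ncDT invariants. Thus
\[
\DT_J=\Ad_{\A,\A},\qquad\DT_{J_\kk}=\Ad_{\A_\kk,\A_\kk}.
\]
Next put $x_{\kk,i}=x^{w_i^{\A_\kk}}$ and $R_{\kk,i}=H^1_\A(\Gamma_i^{\A_\kk})$. Let
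$\mathrm{Grass}(\kk;i,v)$ be the scheme of quotients of $R_{\kk,i}$ of class $v$, and let
$e_\sigma$ denote its plain or $\nu$-weighted Euler characteristic. Then
$\Ad_{\cT_\kk[-1]}:=\Ad_{\A_\kk,\A[-1]}\in G_{\cT_\kk[-1]}$ is given by
\[
\Ad_{\cT_\kk[-1]}(x_{\kk,i})=x_{\kk,i}\sum_ve_\sigma\bigl(\mathrm{Grass}(\kk;i,v)\bigr)\,y^{-v}.
\]
Finally, $\Ad_{\cT_\kk}:=\Sigma\circ\Ad_{\cT_\kk[-1]}\circ\Sigma\in G_{\cT_\kk}$.

\begin{thm}[{\cite[Theorem 5.7]{Na}}]\label{thm_main}
Let $\sigma=\pm$. The automorphism $\Ad_{\cT_\kk}^{-1}\circ\DT_J$ of $\hT_\A$ belongs to
$G_{\cF_\kk}$. In particular it preserves $\hT_{\cF_\kk}$ and extends from there to
$\hT_{\A_\kk}$. On $\hT_{\A_\kk}$ we have
\[
\DT_{J_\kk}=\bigl(\Ad_{\cT_\kk}^{-1}\circ\DT_J\bigr)\circ\Ad_{\cT_\kk[-1]}.
\]
\end{thm}

\begin{rem}
By \eqref{eq_sub}, $\DT_J$ multiplies $y^{[s_i]}$ by
$\prod_j(\mathcal Z_J^j)^{Q(i,j)-Q(j,i)}$, as in the introduction of \cite{Na}. In the
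corresponding formula for $\Ad_{\cT_\kk[-1]}(y_{\kk,i})$ the exponents are those of the
quiver $\mu_\kk Q$, as in \cite[\S7.3.2]{Na}. We read the completions of \cite{Na} as closed
under multiplication by monomials, so that they are algebras.
\end{rem}

\section{Grassmannians of extensions}\label{s_ext}
\subsection{Review: Milnor fibres}\label{ss_review}
For a regular function $f$ on a smooth variety $X$, put $m_f(x)=1-e(\mathrm{MF}_f(x))$. Here
the Milnor fibre $\mathrm{MF}_f(x)$ is the intersection of a small ball around $x$ with a
nearby fibre of $f$. The function $m_f$ is constructible and vanishes off $\Crit f$. We use
two standard facts.
\begin{itemize}
\item[(M1)] (\cite[\S1.2, Proposition 1.5]{Be}) The Behrend function of $\Crit f$ is
$(-1)^{\dim X}m_f$. Behrend functions are multiplicative on products. They pull back along
smooth maps of relative dimension $d$ with the sign $(-1)^d$, and this rule defines them on
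stacks. Hence $m_{f\circ\rho}=m_f\circ\rho$ for smooth $\rho$, and
$m_{f\boxplus f'}(x,x')=m_f(x)m_{f'}(x')$, where $(f\boxplus f')(x,x')=f(x)+f'(x')$.
\item[(M2)] (Proper base change for vanishing cycles, \cite[\S4.2]{Di}) Let $g$ be a regular
function on a variety $Y$ and $z\in Y$. There is a linear functional $\varphi_{g,z}$ on the
constructible functions on $Y$ such that
\[
\int_{\pi^{-1}(z)}m_{g\circ\pi}=\varphi_{g,z}(\pi_*1)
\]
for every proper map $\pi\colon X\to Y$ with $X$ smooth. Here $(\pi_*1)(z')=e(\pi^{-1}(z'))$.
\end{itemize}

\subsection{A binomial identity}\label{ss_flip}
Let $U$, $A$, $B$ be finite dimensional vector spaces and $g$ a polynomial function on
$Y=U\times(A\otimes B)$. For $d\ge0$ define a function on $U\times A^d\times B^d$ by
\begin{equation}\label{eq_fd}
f_d(u,\alpha,\beta)=g(u,\ \alpha_1\otimes\beta_1+\dots+\alpha_d\otimes\beta_d).
\end{equation}
Fix $u_0\in U$ and put
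\[
a_d=\int_{K\in\Gr(d,A)}m_{f_d}(u_0,\alpha,0),\qquad
b_d=\int_{K\in\Gr(d,B)}m_{f_d}(u_0,0,\beta),
\]
where $\alpha$, respectively $\beta$, is any basis of $K$.

\begin{lem}\label{lem_flip}
$\sum_da_dt^d=(1+t)^{\dim A-\dim B}\sum_db_dt^d$.
\end{lem}
\begin{proof}
The variety $X_d=\{(u,\gamma,K)\in Y\times\Gr(d,A)\mid\gamma\in K\otimes B\}$ is smooth, and
the projection $\pi_d\colon X_d\to Y$ is proper. On the open set where the $\alpha_i$ are
linearly independent, the map
$(u,\alpha,\beta)\mapsto(u,\sum\alpha_i\otimes\beta_i,\mathrm{span}\,\alpha)$ is a principal
$GL_d$-bundle over $X_d$. It pulls $g\circ\pi_d$ back to $f_d$. By (M1) and (M2),
\[
a_d=\varphi_{g,(u_0,0)}(\pi_{d*}1).
\]
If $\gamma$ has rank $r$, the fibre of $\pi_d$ over $(u,\gamma)$ consists of the subspaces $K$
containing a given subspace of dimension $r$. Therefore
\[
(1+t)^{-\dim A}\sum_d(\pi_{d*}1)(u,\gamma)\,t^d=\Bigl(\frac t{1+t}\Bigr)^{r}.
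\]
The right hand side is unchanged when $A$ and $B$ are exchanged. Apply $\varphi_{g,(u_0,0)}$
to the coefficient of each power of $t$.
\end{proof}

\subsection{Identities for the weights}
Let $V,V'$ be objects of a chart. Let $H\to\Ext^1(V,V')$ and $H'\to\Ext^1(V',V)$ be linear
surjections from finite dimensional spaces. A subspace $K\subset H$, respectively
$K\subset H'$, determines an extension
\[
0\to V'\otimes K^*\to E_K\to V\to0,\quad\text{respectively}\quad
0\to V\to E_K\to V'\otimes K\to0 .
\]
Put $I_d(H)=\int_{K\in\Gr(d,H)}\wt(E_K)$, and define $I_d(H')$ likewise. We write $\hom$ and
$\ext$ for the dimensions of $\Hom$ and $\Ext^1$.

\begin{prop}\label{prop_ext}
The following hold for both signs.
\begin{itemize}
\item[\textup{(a)}] $\ext(V,V')-\hom(V,V')-\ext(V',V)+\hom(V',V)=\omega([V],[V'])$.
\item[\textup{(b)}] $\wt(V\oplus V')=\wt(V)\wt(V')$.
\item[\textup{(c)}] $I_1(H)-I_1(H')=(\dim H-\dim H')\wt(V)\wt(V')$.
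\item[\textup{(d)}] If $V'=s_k$, then
$\sum_dI_d(H)=(1+\sigma y^{[s_k]})^{\dim H-\dim H'}\sum_dI_d(H')$.
\end{itemize}
\end{prop}
\begin{proof}
Write $(Q,W)$ for the QP of the chart, and $\Rep_v$ for the affine space of representations
of $Q$ of dimension $v$. The moduli stack in class $v$ is $[\Crit(\Tr W)/GL_v]$, where $\Tr W$
is a function on $\Rep_v$ \cite[\S7]{JS}. Let $v=[V]$ and $v'=[V']$. Then
$\Rep_{v+v'}=U\times A\times B$ with
\[
U=\Rep_v\times\Rep_{v'},\quad A=\bigoplus_{i\to j}\Hom(V_i,V'_j),\quad
B=\bigoplus_{i\to j}\Hom(V'_i,V_j).
\]
On this space $\Tr W$ is invariant under
$(\alpha,\beta)\mapsto(\lambda\alpha,\lambda^{-1}\beta)$. So it has the form $f_1$ of
\eqref{eq_fd} for some $g$, and $f_0=\Tr W\boxplus\Tr W$.

If $V'=s_k$, we can choose $g$ so that $\Tr W=f_d$ on $\Rep_{v+dv'}=U\times A^d\times B^d$ for
all $d$ at once. Indeed, there is no loop at $k$, so a cycle meets $k$ only through
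composites $i\to k\to j$. The matrix of such a composite is its matrix in $u$ plus a
component of $\alpha_1\otimes\beta_1+\dots+\alpha_d\otimes\beta_d$.

(a) Let $u_0=(V,V')$, a critical point of $f_0$. The derivative of $g$ at $(u_0,0)$ along
$A\otimes B$ is a bilinear form on $A\times B$. Let $Z\subset A$ and $Z'\subset B$ be its two
kernels. Then
\[
\dim Z-\dim Z'=\dim A-\dim B=\omega(v,v').
\]
The point $(u_0,\alpha,0)$ is a $J$-module, that is, a critical point of $f_1$, exactly when
$\alpha\in Z$. This gives an exact sequence
\[
0\to\Hom(V,V')\to\bigoplus_i\Hom(V_i,V'_i)\to Z\to\Ext^1(V,V')\to0,
\]
and a similar one for $Z'$. Comparing dimensions proves (a).

For $\sigma=+$ the other assertions are immediate, since
$I_d(H)=\binom{\dim H}{d}y^{v+dv'}$. Now let $\sigma=-$, and put
$\tilde y^v=(-1)^{\dim\Rep_v-\dim GL_v}y^v$. Expanding the quadratic form in the exponent
shows that $\tilde y^v\tilde y^{v'}=\tilde y^{v+v'}$. By (M1),
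$\wt(E)=m_{\Tr W}(E)\,\tilde y^{[E]}$ for every module $E$.

(b) The circle $|\lambda|=1$ acts on $\mathrm{MF}_{f_1}(u_0,0,0)$ with fixed locus
$\mathrm{MF}_{f_0}(u_0)$. Hence $m_{f_1}(u_0,0,0)=m_{f_0}(u_0)=m_{\Tr W}(V)\,m_{\Tr W}(V')$.

(c), (d) Replace $H$ by $H\oplus\C$, with the new summand mapping to zero. Scaling this summand
does not change the isomorphism class of $E_K$. The fixed subspaces are $K$ and $K\oplus\C$ with
$K\subset H$, and $E_{K\oplus\C}=E_K\oplus V'$. By (b),
\[
I_d(H\oplus\C)=I_d(H)+\wt(V')\,I_{d-1}(H).
\]
The same holds for $H'$. So the validity of (c) and (d) does not depend on the choice of the
two surjections, and we may take $H=Z$ and $H'=Z'$.

Since $m_{f_d}$ vanishes off the critical locus, $I_d(Z)=a_d\tilde y^{v+dv'}$ and
$I_d(Z')=b_d\tilde y^{v+dv'}$. This holds for $d=1$ in general, and for all $d$ if $V'=s_k$.
Now (c) is the coefficient of $t$ in Lemma \ref{lem_flip}, because $b_0=m_{f_0}(u_0)$. And (d)
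is that lemma at $t=\tilde y^{[s_k]}=-y^{[s_k]}$.
\end{proof}

\section{Proof}\label{s_proof}
\subsection{Mutating the second heart}
\begin{prop}\label{prop_second}
Let $(\cC,\cC')$ be a step at $k$ with simple $S$ of class $s$. Suppose that $(\B,\cC)$ and
$(\B,\cC')$ are admissible. Then $S\in\B$ and $\B\cap\cC'\subset\cC$, and
\[
\Ad_{\B,\cC}=\EE_s\circ\Ad_{\B,\cC'}\qquad\text{in }G_{\B\cap\cC}.
\]
\end{prop}
\begin{proof}
Both $S$ and $S[-1]$ lie in $\D_\B^{[0,1]}$, so $S\in\B$. Thus $\Hom(\B,S[-1])=0$, and Lemma
\ref{lem_step}(b) gives $\B\cap\cC'\subset\cC$.

Let $X=\Gamma_i^\B$, $w=[X]$, $R=H^0_\cC(X)$ and $R'=H^0_{\cC'}(X)$. We fibre both $\Quot(R)$ and
$\Quot(R')$ over
\[
\mathcal N=\{N\in\Quot(R)\mid\Hom(S,N)=0\}.
\]
For $N\in\mathcal N$ put $H=\Hom(R_N,S)$ and $H'=\Ext^1(S,N)$. By Lemma \ref{lem_R}(b) and
Proposition \ref{prop_ext}(a), $H$ surjects onto $\Ext^1(N,S)$ and
\begin{equation}\label{eq_dim}
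\dim H-\dim H'=\langle w,s\rangle+\omega([N],s).
\end{equation}

Map $\Quot(R)$ to $\mathcal N$ by dividing a quotient by its largest submodule supported at $k$.
The fibre over $N$ consists of the quotients of $R_N$ that are sums of copies of $S$. These
correspond to the subspaces $K\subset H$, and the quotient of $R$ given by $K$ is $E_K$. So the
fibre contributes $\sum_dI_d(H)$.

Every quotient of $R'$ lies in $\B\cap\cC'\subset\cC$. Hence a point of $\Quot(R')$ is a map
$X\to E$ with $E\in\cC\cap\cC'$ whose cone $Y$ has $H^0_{\cC'}(Y)=0$. For any map $X\to E$ with
$E\in\cC\cap\cC'$, the module $H^0_{\cC'}(Y)$ is a quotient of $E$ in $\cC'$, and
$\Hom(E,S[-1])=0$. So it vanishes as soon as its components at all $j\ne k$ do. These are also
the components of $H^0_\cC(Y)=\mathrm{coker}(R\to E)$. By Lemma \ref{lem_step}(a), we conclude
that $\Quot(R')$ parametrizes the maps
\[
R\to E,\qquad E\in\cC,\quad\Hom(S,E)=0,\quad\text{with cokernel supported at }k.
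\]
By Lemma \ref{lem_fam} this description holds in families, and $\wt(E)$ is the same in $\cC$ and
in $\cC'$.

Map $\Quot(R')$ to $\mathcal N$ by taking the image of $R\to E$. A point of the fibre over $N$ is
an extension $0\to N\to E\to S^{\oplus d}\to0$ up to $GL_d$. The condition $\Hom(S,E)=0$ says
that the classifying map $\C^d\to\Ext^1(S,N)$ is injective. So the fibre contributes
$\sum_dI_d(H')$.

Each $I_d(H')$ is a multiple of $y^{[N]+ds}$. Thus Proposition \ref{prop_ext}(d) and
\eqref{eq_dim} give
\[
x^w\sum_dI_d(H)=\EE_s\Bigl(x^w\sum_dI_d(H')\Bigr).
\]
Integrating over $\mathcal N$ proves the proposition.
\end{proof}

\subsection{The Poisson property}
\begin{prop}\label{prop_poisson}
For every admissible pair, $\Theta=\Ad_{\B,\cC}$ preserves the Poisson bracket.
\end{prop}
\begin{proof}
The elements $c_v=x^{-p(v)}y^v$ are fixed by $\Theta$. They satisfy
$\{c_v,x^wh\}=-\langle w,v\rangle\,c_v\,x^wh$ for every series $h$ in $y$. So $\Theta$ preserves
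all brackets with a $c_v$. Since the $c_v$ and the $x^w$ generate $\mathbb T$, it remains to show
that $\{\Theta(x^w),\Theta(x^{w'})\}=0$ for $w=w_i^\B$ and $w'=w_j^\B$.

Let $R=H^0_\cC(\Gamma_i^\B)$ and $R'=H^0_\cC(\Gamma_j^\B)$. Let $\C^*$ act on $\Quot(R\oplus R')$
by scaling $R'$. A submodule $P\subset R\oplus R'$ of finite codimension is the same as a triple
\[
V\in\Quot(R),\qquad V'\in\Quot(R'),\qquad h\in\Hom(R_V,V').
\]
Here $R_V$ is the projection of $P$ to $R$, $R'_{V'}=P\cap R'$, and $P/R'_{V'}$ is the graph of
$h$. The quotient by $P$ is the extension of $V$ by $V'$ defined by $-h$, and $\C^*$ acts by
scaling $h$.

So the action is free off the fixed locus, and the space of free orbits is constructibly fibred
over $\Quot(R)\times\Quot(R')$ with fibres $\mathbb P\Hom(R_V,V')$. Exchanging the roles of $R$
and $R'$, the same space is also fibred over $\Quot(R)\times\Quot(R')$ with fibres
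$\mathbb P\Hom(R'_{V'},V)$. Integrating $\wt$ over it in both ways gives
\[
\int_{(V,V')}\Bigl(I_1\bigl(\Hom(R_V,V')\bigr)-I_1\bigl(\Hom(R'_{V'},V)\bigr)\Bigr)=0.
\]
By Lemma \ref{lem_R} and Proposition \ref{prop_ext}(a),(c), the integrand is
\[
\bigl(\langle w,[V']\rangle-\langle w',[V]\rangle+\omega([V],[V'])\bigr)\wt(V)\wt(V').
\]
Multiplied by $x^{w+w'}$, this is $\{x^w\wt(V),x^{w'}\wt(V')\}$, whose integral is
$\{\Theta(x^w),\Theta(x^{w'})\}$.
\end{proof}

\subsection{Mutating the first heart}
\begin{prop}\label{prop_first}
Let $(\B,\B')$ be a step at $k$ with simple $S$ of class $s$. Suppose that $(\B,\cC)$ and
$(\B',\cC)$ are admissible. Then $S[-1]\in\cC$ and $\B\cap\cC\subset\B'$, and
\[
\Ad_{\B',\cC}=\Ad_{\B,\cC}\circ\EE_{-s}\qquad\text{in }G_{\B'\cap\cC}.
\]
\end{prop}
\begin{proof}
Put $S'=S[-1]$. Both $S'$ and $S'[1]$ lie in $\D_\cC^{[-1,0]}$, so $S'\in\cC$. Thus
$\Hom(S,\cC)=0$, and Lemma \ref{lem_step}(a) gives $\B\cap\cC\subset\B'$.

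Write $\Theta=\Ad_{\B,\cC}$, $\Theta'=\Ad_{\B',\cC}$ and $x_j=x^{w_j^{\B'}}$. For $j\ne k$ we have
$\Theta'(x_j)=\Theta(x_j)$ and $\EE_{-s}(x_j)=x_j$. It remains to prove that $h=0$, where
\[
x_kh=\Theta'(x_k)-\Theta\bigl(x_k(1+\sigma y^{-s})\bigr),\qquad h\in O_{\B'} .
\]

Let $\theta=\sum_{j\ne k}w_j^{\B'}$, and give $x^wy^v$ the degree $\langle\theta,v\rangle$. Objects
of $\B'$ have degree $\ge0$, with equality only for sums of copies of $S'$. As $S'\notin\B$,
nonzero objects of $\B\cap\cC$ have positive degree. So $\Theta$ is the identity up to terms of
higher degree.

Next let $R'=H^0_\cC(\Gamma_k^{\B'})$. By Lemma \ref{lem_R}(b), $\Hom(R',S')=\C$. A nonzero map
$R'\to S'$ is surjective: its image and cokernel lie in $\B'$ by Lemma \ref{lem_R}(a), and $S'$ is
simple in $\B'$. So $R'$ has exactly two quotients of degree $0$, namely $0$ and $S'$. Their
weights are $1$ and $\sigma y^{-s}$. Hence $h$ has no terms of degree $0$.

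Both $x_k$ and $y^{-s}$ Poisson commute with $x^\theta$. By Proposition \ref{prop_poisson},
$x_kh$ Poisson commutes with
\[
\Theta'(x^\theta)=\Theta(x^\theta)=x^\theta\,(1+\text{terms of positive degree}).
\]
Suppose $h\neq0$, and let $h_d$ be its part of lowest degree $d\ge1$. Then the part of degree $d$
of $\{\Theta(x^\theta),x_kh\}$ is $\{x^\theta,x_kh_d\}=d\,x^\theta x_kh_d\ne0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}
Write $s(r)=[S_r]$. We have $\Ad_{\A,\A[-1]}=\mathrm{id}$, since $\A\cap\A[-1]=0$. Apply
Proposition \ref{prop_first} to each of the $l$ steps, with second heart $\A[-1]$. This gives, in
$G_{\A[-1]}$,
\[
\Ad_{\cT_\kk[-1]}=\EE_{-s(1)}^{\ep(1)}\circ\dots\circ\EE_{-s(l)}^{\ep(l)}.
\]
Conjugating by $\Sigma$, we get
$\Ad_{\cT_\kk}=\EE_{s(1)}^{\ep(1)}\circ\dots\circ\EE_{s(l)}^{\ep(l)}$ in $G_\A$. Now apply
Proposition \ref{prop_second} to each step, with first heart $\A$. This gives
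$\Ad_{\A,\A_{r-1}}=\EE_{s(r)}^{\ep(r)}\circ\Ad_{\A,\A_r}$, and therefore
\[
\Ad_{\cT_\kk}^{-1}\circ\DT_J=\Ad_{\A,\A_\kk}\in G_{\cF_\kk}.
\]
This is the first assertion. The second is now the case $\cC=\A_l$ of
\begin{equation}\label{eq_fact}
\Ad_{\cC,\cC}=\Ad_{\A,\cC}\circ\Ad_{\cC,\A[-1]}\qquad\text{in }G_\cC,
\end{equation}
which is trivial for $\cC=\A_0$. Let $(\cC,\cC')$ be the $r$-th step and $s=s(r)$. Propositions
\ref{prop_second} and \ref{prop_first} give
\begin{align*}
\Ad_{\cC,\cC}&=\EE_s\circ\Ad_{\cC,\cC'},&\Ad_{\A,\cC}&=\EE_s\circ\Ad_{\A,\cC'},\\
\Ad_{\cC',\cC'}&=\Ad_{\cC,\cC'}\circ\EE_{-s},&\Ad_{\cC',\A[-1]}&=\Ad_{\cC,\A[-1]}\circ\EE_{-s}.
\end{align*}
Cancel $\EE_s$ from \eqref{eq_fact} for $\cC$, and cancel $\EE_{-s}$ from \eqref{eq_fact} for
$\cC'$. Both become
\[
\Ad_{\cC,\cC'}=\Ad_{\A,\cC'}\circ\Ad_{\cC,\A[-1]}.
\]
By the same propositions, $\A\cap\cC'\subset\cC$ and $\cC\cap\A[-1]\subset\cC'$. So this is an
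equation in $G_{\cC\cap\cC'}$, a common subgroup of $G_\cC$ and $G_{\cC'}$. Thus \eqref{eq_fact}
holds for $\A_{r-1}$ if and only if it holds for $\A_r$, and the theorem follows by induction.
\qed

\section{Application to cluster algebras}\label{s_cc}
Let $\sigma=+$, and let $\pi\colon\mathbb T\to\C[M]$ be the homomorphism
$x^wy^v\mapsto x^{w+p(v)}$. Let $\mathrm{FZ}_{\kk,i}$ be the $i$-th cluster variable of the seed
obtained from $(Q,(x^{w_j^\A})_j)$ by mutation along $\kk$.

\begin{cor}[Caldero--Chapoton formula; {\cite{DWZ2,Pl}, \cite[Theorem 5.8]{Na}}]
The modules $R_{\kk,i}$ are finite dimensional, and
\[
\mathrm{FZ}_{\kk,i}=x_{\kk,i}\sum_ve\bigl(\mathrm{Grass}(\kk;i,v)\bigr)\,\pi(y^{-v}).
\]
\end{cor}
\begin{proof}
We show by induction on $r$ that $H^1_\A(X)$ is finite dimensional for every perfect
$X\in\D_{\A_r}^{\le0}$. It is zero for $r=0$. If $\ep(r)=-$, then
$\D_{\A_r}^{\le0}\subset\D_{\A_{r-1}}^{\le0}$. If $\ep(r)=+$, then $H^1_{\A_{r-1}}(X)$ is finitely
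generated and supported at $k_r$. So there is a triangle $X'\to X\to S_r^{\oplus d}[-1]$ with
$X'\in\D_{\A_{r-1}}^{\le0}$. The object $S_r$ is perfect, because Ginzburg algebras are
homologically smooth \cite{Ke}. So the induction hypothesis applies to $X'$, and the claim follows.

Let $(\cC,\cC')$ be one of the $l$ steps, at the vertex $k$ and with simple of class $s$. Put
$u_j=\Ad_{\cC,\A[-1]}(x^{w_j^\cC})$, and define $u'_j$ likewise for $\cC'$. By the first paragraph
these elements lie in $\mathbb T$. We have $u'_j=u_j$ for $j\ne k$. Since
$y^{-s}=c_{-s}\,x^{-p(s)}$, Proposition \ref{prop_first} and \eqref{eq_tri} give
\[
u_ku'_k=\prod_ju_j^{Q_\cC(k,j)}+c_{-s}\prod_ju_j^{Q_\cC(j,k)}.
\]
As $\pi(c_{-s})=1$, applying $\pi$ yields the exchange relation, which is symmetric in $\cC$ and
$\cC'$. By induction, $\mathrm{FZ}_{\kk,i}=\pi(\Ad_{\cT_\kk[-1]}(x_{\kk,i}))$.
\end{proof}

\end{document}
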